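\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\tN}{\widetilde N}
\newcommand{\oQ}{\overline Q{}^m}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}
\numberwithin{equation}{section}

\title[Weak density and the dimension of the domain]{Weak density of smooth maps in Sobolev spaces $W^{s,p}$ into manifolds depends on the dimension of the domain}
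\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given integers $k\ge3$ and $n>2k$, we construct a compact manifold $N$ with the following property. For every $s\ge1$ and $p>1$ with $sp=k$, smooth maps from the cube $Q^m$ into $N$ are weakly dense in $W^{s,p}(Q^m;N)$ when $m\le n-k$, and are not weakly dense when $m\ge n$. Thus, in contrast with strong density, weak density for $m>sp$ is not determined by the target and the exponents, and the first obstruction may appear in an arbitrarily large dimension. The fundamental group of $N$ is $\Z^n$ and its universal covering is $k-1$ connected. For all targets of this type we also prove that weak density in $W^{1,k}$ in dimension $n$ implies weak density in every dimension. The proofs combine a homotopy group built from closed affine differential forms with a stopping time argument.
\end{abstract}

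\maketitle

\section{Introduction}

This paper concerns the role of the dimension of the domain in the approximation of Sobolev maps by smooth maps. Let $N\subset\R^\nu$ be a compact connected manifold without boundary and let $Q^m=(0,1)^m$. For $s>0$ and $1\le p<\infty$, set
\[
W^{s,p}(Q^m;N)=\bigl\{u\in W^{s,p}(Q^m;\R^\nu): u\in N\text{ a.e.}\bigr\}.
\]

The problem of \emph{strong density} has been completely solved through the work of Schoen and Uhlenbeck \cite{SU}, Bethuel \cite{B91}, Hang and Lin \cite{HL2}, Brezis and Mironescu \cite{BM15}, Bousquet, Ponce and Van Schaftingen \cite{BPVS15}, and Detaille \cite{D1}:

\begin{theorem}\label{thmStrong}
The class $C^\infty(\oQ;N)$ is strongly dense in $W^{s,p}(Q^m;N)$ if and only if $sp\ge m$ or $\pi_{\lfloor sp\rfloor}(N)=\{0\}$.
\end{theorem}

We say that smooth maps are \emph{weakly dense} if every $u\in W^{s,p}(Q^m;N)$ is the limit in measure of a sequence in $C^\infty(\oQ;N)$ which is bounded in $W^{s,p}$. The interesting case is that of an integer $sp<m$, where weak density can hold although strong density fails. The following result is due to Haj{\l}asz \cite{H} for $s=1$ (see also \cite{B90,B91}) and to Bousquet, Ponce and Van Schaftingen \cite{BPVS13} for $s>1$:

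\begin{theorem}\label{thmConnected}
Let $s\ge1$ and let $k=sp$ be an integer. If $N$ is $k-1$ connected, then smooth maps are weakly dense in $W^{s,p}(Q^m;N)$ for every $m>k$.
\end{theorem}

Further positive results were obtained by Pakzad and Rivi\`ere \cite{PR} and by Hardt and Rivi\`ere \cite{HR}. It was asked in \cite{BPVS13} whether the assumption on $N$ could be dropped altogether, as had been conjectured for $s=1$ in \cite{HL2}. Bethuel \cite{B20} showed that it cannot, in the space $W^{1,3}(Q^m;\mathbb S^2)$. Detaille and Van Schaftingen \cite{DVS} then proved:

\begin{theorem}\label{thmKnown}
Let $s\ge1$ and let $k=sp\ge2$ be an integer. There exists a compact manifold $N$ such that smooth maps are not weakly dense in $W^{s,p}(Q^m;N)$ for any $m>k$.
\end{theorem}

One would now like to characterize the targets for which weak density holds. The three theorems above share a feature: once $m>sp$, the value of $m$ is irrelevant. In particular, the obstructions of \cite{B20,DVS} come from point singularities in dimension $k+1$. This suggests that the characterization should be a condition on $N$, $s$ and $p$, and that it should suffice to look for it in dimension $k+1$.

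Our main result shows that no such condition exists.

\begin{theorem}\label{thmMain}
Let $k\ge3$ and $n>2k$ be integers. There exists a compact manifold $N$ with
\begin{equation}\label{eqTop}
\pi_1(N)\simeq\Z^n\quad\text{and}\quad\pi_2(N)=\dots=\pi_{k-1}(N)=\{0\}
\end{equation}
such that, for every $s\ge1$ and $p>1$ with $sp=k$,
\begin{enumerate}[$(i)$]
\item if $m\le n-k$, then $C^\infty(\oQ;N)$ is weakly dense in $W^{s,p}(Q^m;N)$,
\item if $m\ge n$, then $C^\infty(\oQ;N)$ is not weakly dense in $W^{s,p}(Q^m;N)$.
\end{enumerate}
\end{theorem}

For instance, there is a target for which smooth maps are weakly dense in $W^{1,3}(Q^4;N)$ but not in $W^{1,3}(Q^7;N)$. Since $n$ is arbitrary, no single dimension suffices to test weak density for all targets. The domains are cubes, so the phenomenon is unrelated to the global topological obstruction of \cite{HL2}.

Theorem~\ref{thmMain} also bears on the approximation of an individual map. Whether a $W^{1,k}$ map is a strong limit of smooth maps can be decided from its restrictions to generic simplices of dimension $k+1$ \cite{BPVS25}. Weak limits have recently been characterized in dimension $k+1$ by Canevari and Orlandi \cite{CO}, when $\pi_1(N)$ acts trivially on $\pi_k(N)$. For general targets, weak approximability cannot be read from slices of any fixed dimension. Indeed, by Theorem~\ref{thmPrecise} below, almost every coordinate slice of dimension at most $n-k$ of the counterexample in $(ii)$ is a weak limit of smooth maps in $W^{1,k}$, with an energy bound which is integrable over the slices.

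We complement Theorem~\ref{thmMain} with a positive result. Among targets satisfying \eqref{eqTop}, the first obstruction cannot be postponed beyond dimension $n$:

\begin{theorem}\label{thmStable}
Let $2\le k<n$ be integers and let $N$ be any compact manifold satisfying \eqref{eqTop}. If smooth maps are weakly dense in $W^{1,k}(Q^n;N)$, then they are weakly dense in $W^{1,k}(Q^m;N)$ for every $m$.
\end{theorem}

Let us describe the mechanism behind Theorem~\ref{thmMain}. As in \cite{DVS}, the target is built on a skeleton of a torus, and the counterexample comes from a periodic map. The new point is the choice of $\pi_k(N)$. The obstruction is carried by
\[
\theta=(\dif y_1\wedge\dots\wedge \dif y_k)\otimes(\dif x_{k+1}\wedge\dots\wedge \dif x_n),
\]
a $k$-form in $y\in\R^n$ whose values are regarded as closed affine forms in $x\in\R^n$. In dimension $n$, the two factors multiply to the volume form, and this forces a logarithmic divergence of the energy. On the other hand, replacing the first $k$ coordinate vectors by any other orthonormal frame only changes $\theta$ by the differential of an equivariant form. If $m\le n-k$, then at each location and scale one can choose a frame which is almost normal to the image of the map, so that $\theta$ almost vanishes on it.

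The proof has three ingredients. The \emph{algebraic tool} (Proposition~\ref{propAlgebra}) estimates the word length in a $\Z^n$-module $M$. The \emph{geometric tool} (Proposition~\ref{propGeometry}) realizes $M$ as $\pi_k(N)$. The \emph{analytic tool} (Proposition~\ref{propAnalysis}) bounds the total cost of the changes of frame.

The last of these relies on a square function of Dorronsoro type \cite{Do} and on stopping times in the spirit of L\'epingle \cite{Le} and of David and Semmes \cite{DS}. Stopping times were used to remove a logarithm from a different filling problem by Young \cite{Y}. We also use the removal of singularities along a connection \cite{BCL,B90,PR}, a variant of the thickening of \cite{BPVS15}, the opening of maps \cite{BL}, and the gluing argument behind the nonlinear uniform boundedness principle \cite{HL3,MVS}.

We do not decide the dimensions $n-k<m<n$, nor assertion $(i)$ for $p=1$. Our estimates need $k\ge3$, and our construction needs an infinite fundamental group. This leaves the following question:

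\begin{openproblem}
Can weak density depend on $m>sp$ when $sp=2$, or when $N$ is simply connected?
\end{openproblem}

\section{Main tools}

We fix $k\ge3$ and $n>2k$. Unless otherwise stated, constants $C$ and $c$ depend only on $m,n,s,p$ and on the fixed data attached to $N$. Simplicial cochains are alternating. We identify vectors with constant $1$-forms, and matrices carry the Euclidean norm.

\subsection{Algebraic tool}

Let $F_0$ be the group of constant $(n-k)$-forms on $\R^n$ with integer coefficients. Let $F_1$ be the group of \emph{closed} forms $a(x)=\sum_ix_i\,a(e_i)$ with $a(e_i)\in F_0$. Then $F=F_0\oplus F_1$ is a lattice in the space $F_\R$ of closed $(n-k)$-forms with real affine coefficients. For $f\in F_\R$ we write
\[
\abs f_{y,R}=\sup_{x\in B_R(y)}\abs{f(x)}.
\]

Let $\Gamma$ be the group of finitely supported functions $\Z^n\to F_1$. We denote by $[g]a$ the function which equals $a$ at $g$ and vanishes elsewhere. The group $\Z^n$ acts on $\Gamma$ by $T_h[g]a=[g+h]a$ and on $F$ by $T_hf=f(\cdot-h)$. We define an equivariant homomorphism and its kernel by
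\[
E:\Gamma\to F,\qquad E([g]a)=a(\cdot-g),\qquad M=\ker E.
\]
For each vector $v$ of the form $e_i$ or $e_i+e_j$ with $i\ne j$, choose a basis of $\{a\in F_1:a(v)=0\}$. Let $\Sigma\subset M$ be the finite set of the corresponding elements $\pm([v]a-[0]a)$. For $\gamma\in M$, let $\norm\gamma$ be the least number of translates of elements of $\Sigma$ whose sum is $\gamma$. It is finite by Lemma~\ref{lemGenerate}.

\begin{proposition}\label{propAlgebra}
For every $y\in\R^n$ and $R\in\{1,2,4,\dots\}$ there is a map $\Lambda_{y,R}:F\to\Gamma$, not necessarily additive, such that $E\circ\Lambda_{y,R}$ is the identity and
\begin{enumerate}[$(i)$]
\item $\Lambda_{y,R}(f)$ is supported in $B_{CR}(y)$ and is bounded by $C(R+\abs f_{y,R})$,
\item if $\gamma=\sum_{i=0}^{k+1}\pm\Lambda_{y_i,R_i}(f_i)$ belongs to $M$, and if $R_i+\abs{y_i-y_j}\le KR_j$ for all $i,j$, then
\[
\norm\gamma\le C_K\sum_{i=0}^{k+1}\bigl(R_i^2+\abs{f_i}_{y_i,R_i}\bigr).
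\]
\end{enumerate}
\end{proposition}

We first check that $\Sigma$ generates $M$.

\begin{lemma}\label{lemGenerate}
For $i\ne j$ and $f\in F_0$, there is $a\in F_1$ with $a(e_i)=f$ and $a(e_j)=0$. Moreover, every element of $M$ is a sum of translates of elements of $\Sigma$.
\end{lemma}

\begin{proof}
For the first assertion we may take $f=\dif x_J$, where $J$ has $n-k$ elements. If $i\in J$, let $a=x_i\,\dif x_J$. Otherwise choose $l\in J\setminus\{j\}$ and let $a=\pm\dif(x_ix_l\,\dif x_{J\setminus\{l\}})$.

Let $M'$ be generated by the translates of $\Sigma$. For $v=e_i$ or $v=e_i+e_j$, the class of $[g]a-[g+v]a$ modulo $M'$ depends only on $g$, $v$ and $a(v)$. This defines homomorphisms $q_{g,v}:F_0\to\Gamma/M'$. Using forms $a$ with $a(e_j)=0$, we find for $i\neq j$ that
\[
q_{g,e_i}=q_{g,e_i+e_j}\quad\text{and}\quad q_{g,e_i}=q_{g+e_j,e_i}.
\]
By the first identity $q_{g,e_i}$ does not depend on $i$. By the second one it then does not depend on $g$. Call it $q$. We get $[g]a\equiv[0]a-q(a(g))$, and therefore $\gamma\equiv[0]a+q(f)$ whenever $E\gamma=a+f$ with $a\in F_1$ and $f\in F_0$. Hence $M=M'$.
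\end{proof}

We fix a homomorphism $\iota:F_0\to\Gamma$ of the form $\iota f=[0]a-[e_1]a$ with $a(e_1)=f$. It satisfies $E\iota f=f$.

\begin{proof}[Proof of Proposition~\ref{propAlgebra}]
For $R\in\N_*$, define the dilation $H_R[g]a=[Rg]a$. If $E\gamma=a+f$, then $EH_R\gamma=a+Rf$. The dilate of an element of $\Sigma$ is a sum of $R$ of its translates, so $\norm{H_R\gamma}\le R\norm\gamma$ on $M$. By telescoping, and since $H_R\iota f=\sum_{j=0}^{R-1}T_{je_1}\iota f$, we have for $f\in F_0$
\begin{equation}\label{eqCrude}
\norm{T_g\iota f-\iota f}\le C\abs g\abs f,\qquad\norm{H_R\iota f-R\iota f}\le CR^2\abs f.
\end{equation}

Given $y$ and $R$, choose $g\in R\Z^n$ with $\abs{g-y}\le\sqrt nR$. Write $f\in F$ as $f=a(\cdot-g)+Rf'+f''$, where $a\in F_1$, $f',f''\in F_0$, and the coefficients of $f''$ lie in $[0,R)$. Then $\abs a+\abs{f'}\le C(1+\abs f_{y,R}/R)$. Set
\[
\Lambda_{y,R}(f)=T_g\bigl([0]a+H_R\iota f'+\iota f''\bigr).
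\]
This is a right inverse of $E$ which satisfies $(i)$.

To prove $(ii)$, let $R=\min_iR_i$. All the points $g_i$ belong to $R\Z^n$, and after a translation by $-g_0$ we have $\abs{g_i}\le C_KR$. Thus
\[
\gamma=H_R\gamma'+\sum_i\pm T_{g_i}\iota f_i'',
\]
where $\gamma'$ is supported in $B_{C_K}(0)$ and is bounded by $C_K(1+\sum_i\abs{f_i}_{y_i,R_i}/R)$. Since $E\gamma=0$, the form $f=E\gamma'$ is constant and $Rf=-\sum_i\pm f_i''$. In particular $\abs f\le C_K$, and
\[
\gamma=H_R(\gamma'-\iota f)+(H_R\iota f-R\iota f)+\sum_i\pm(T_{g_i}\iota f_i''-\iota f_i'').
\]
The elements of $M$ supported in a fixed ball form a lattice of finite rank, on which $\norm\cdot$ is bounded by a multiple of the supremum norm. Hence the first term has norm at most $C_K(R+\sum_i\abs{f_i}_{y_i,R_i})$. By \eqref{eqCrude}, the other terms have norm at most $C_KR^2$.
\end{proof}

\subsection{Geometric tool}

Let $\vartheta=\dif y_1\wedge\dots\wedge\dif y_k$ and $f_*=\dif x_{k+1}\wedge\dots\wedge\dif x_n\in F_0$, so that $\theta=\vartheta\otimes f_*$. For $y_0,\dots,y_k\in\Z^n$, define
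\[
\Theta(y_0,\dots,y_k)=\vartheta(y_1-y_0,\dots,y_k-y_0)f_*=k!\int_{[y_0,\dots,y_k]}\theta\in F_0.
\]
By Stokes' theorem, $\Theta$ is a translation invariant cocycle.

\begin{proposition}\label{propGeometry}
There exist a triangulated compact manifold $N$ satisfying \eqref{eqTop}, an equivariant map $\ell$ from the vertices of its universal covering $\tN$ to $\Z^n$, and an equivariant simplicial $k$-cocycle $\omega$ on $\tN$ with values in $\Gamma$, such that
\begin{enumerate}[$(i)$]
\item $E\omega(z_0,\dots,z_k)=\Theta(\ell(z_0),\dots,\ell(z_k))$ for every simplex $(z_0,\dots,z_k)$,
\item $\omega$ induces an isomorphism from $H_k(\tN)$ onto $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the $k$-skeleton of a periodic triangulation of $\R^n$ with vertex set $\Z^n$. At each vertex $g$, attach one $k$-sphere for each $\gamma\in\Sigma$. The resulting complex $X'$ is $k-1$ connected, and $\Z^n$ acts on it freely with finitely many orbits of cells.

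Define an equivariant $k$-cochain $\omega'$ on $X'$ as follows. On the sphere indexed by $(g,\gamma)$ it equals $T_g\gamma$. On one simplex of each orbit it equals $\iota\circ\Theta$. Then $E\omega'$ is the pull-back of $\Theta$ by the map $X'\to\R^n$ which collapses the spheres, so it vanishes on cycles. By Lemma~\ref{lemGenerate}, $\omega'$ maps $H_k(X')\simeq\pi_k(X')$ onto $M$.

The kernel is a finitely generated module, since the group ring of $\Z^n$ is Noetherian. We kill it by attaching finitely many free orbits of $(k+1)$-cells. This gives a $k-1$ connected complex $X$ on which $\omega'$ is a cocycle inducing an isomorphism $H_k(X)\to M$.

Embed a finite simplicial complex homotopy equivalent to $X/\Z^n$ in a Euclidean space of large dimension, and let $N$ be the boundary of a smooth regular neighborhood. By general position, the natural map $N\to X/\Z^n$ induces isomorphisms on $\pi_j$ for $j\le k$. Triangulate $N$, choose any equivariant $\ell$, and pull back $\omega'$ by a cellular approximation of this map. We obtain an equivariant cocycle $\omega''$ satisfying $(ii)$.

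The invariant cocycles $E\omega''$ and $\ell^*\Theta$ both represent the image of the class of $\Theta$ under the canonical map $H^k(\Z^n;F_0)\to H^k(N;F_0)$. Hence $\ell^*\Theta-E\omega''$ is the coboundary of an invariant cochain. Since the action is free, that cochain has an equivariant lift to $\Gamma$. Adding the coboundary of the lift to $\omega''$ gives $\omega$.
\end{proof}

This is the manifold of Theorem~\ref{thmMain}. We identify $\pi_k(\tN)$ and $H_k(\tN)$ with $M$. Fix an equivariant smooth partition of unity $(\psi_z)$ subordinate to the open stars of the vertices of $\tN$, and set $\varphi=\sum_z\psi_z\,\ell(z)$. If $\Pi:\tN\to N\subset\R^\nu$ is the covering map, then $(\varphi,\Pi)$ embeds $\tN$ as a closed submanifold of $\R^n\times\R^\nu$. We always use this embedding. The deck transformations are then the translations by $\Z^n\times\{0\}$.

\subsection{Analytic tool}

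We assume here that $k<m\le n-k$. A dyadic cube $I\subset Q^m$ has side $r_I$, center $x_I$ and, if $I\ne Q^m$, a parent $I^+$. Two dyadic cubes are \emph{adjacent}, written $I\sim I'$, if their closures meet and $r_I/r_{I'}\in\{\frac12,1,2\}$.

Given $J\in\N$, let $\cK$ be the simplicial complex whose vertices are the dyadic cubes with $r_I\ge2^{-J}$, and whose simplices are the sets of pairwise adjacent cubes. Each vertex belongs to a bounded number of simplices. No constant will depend on $J$.

Let $w\in W^{1,k}(Q^m;\tN)$ and $v=\varphi\circ w$. We denote by $v_I$ and $A_I$ the averages of $v$ and $Dv$ on $I$, and we set
\[
\mu_I=\sup_{t\ge r_I}\biggl(\frac1{t^m}\int_{B_t(x_I)\cap Q^m}\abs{Dw}^2\biggr)^{1/2}.
\]
Then $\mu_{I'}\le C\mu_I$ for $I\sim I'$. Since $k>2$, the maximal theorem gives a function $G$ such that
\begin{equation}\label{eqMaximal}
\mu_I\le G\text{ on }I\text{ for every }I,\qquad\int_{Q^m}G^k\le C\int_{Q^m}\abs{Dw}^k.
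\end{equation}

Suppose that we are given points $\ell_I\in\Z^n$ with $\abs{\ell_I-v_I}\le C$. For a simplex $\tau$ of $\cK$, let $\ell_\tau$ be the affine simplex of $\R^n$ with vertices $\ell_I$, $I\in\tau$.

\begin{proposition}\label{propAnalysis}
There exist numbers $R_I\in\{1,2,4,\dots\}$ and a $(k-1)$-cochain $\lambda$ on $\cK$ with values in $F_\R$ such that, with the notation $\abs f_I=\abs f_{\ell_I,R_I}$,
\begin{enumerate}[$(i)$]
\item $R_I\le C(1+r_I\mu_I)$, and $R_{I'}+\abs{\ell_{I'}-\ell_I}\le CR_I$ whenever $I\sim I'$,
\item $\abs{\lambda(\tau)}_I\le CR_I^k$ whenever $I\in\tau$,
\item for every $\kappa>0$,
\[
\sum_{r_I\mu_I\ge\kappa}r_I^{m-k}\Bigl(R_I^2+\sum_{\Delta\ni I}\abs{\Theta(\ell_\Delta)-\lambda(\partial\Delta)}_I\Bigr)\le C_\kappa\int_{Q^m}\abs{Dw}^k,
\]
where $\Delta$ runs over the $k$-simplices of $\cK$.
\end{enumerate}
\end{proposition}

With $\lambda=0$, the sum in $(iii)$ could exceed the energy by a logarithmic factor. We need three lemmas. The first one controls the quantities
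\[
\alpha_I=\max_{I'\sim I}\Bigl(\abs{A_{I'}-A_I}+\frac1{r_I}\abs{v_{I'}-v_I-A_I(x_{I'}-x_I)}\Bigr).
\]
By the Poincar\'e inequality, $\abs{A_I}+\alpha_I\le C\mu_I$.

\begin{lemma}\label{lemSquare}
We have $\sum_I\mu_I^{k-2}\alpha_I^2\abs I\le C\int_{Q^m}\abs{Dw}^k$.
\end{lemma}

\begin{proof}
We first show that, for every dyadic cube $S$,
\begin{equation}\label{eqLocal}
\sum_{I\subset S}\alpha_I^2\abs I\le C\int_{5S\cap Q^m}\abs{Dv}^2\le C\mu_S^2\abs S.
\end{equation}
After subtracting a constant, extend $v$ from $5S\cap Q^m$ to a map in $W^{1,2}(\R^m)$ with a comparable Dirichlet energy. Let $\sum_{i\in\Z}f_i$ be its Littlewood--Paley decomposition, where $f_i$ has frequencies of order $2^i$.

As a function of the map, $\alpha_I$ is a seminorm which vanishes on affine maps. We bound it in two ways:
\[
\alpha_I(f)^2\abs I\le Cr_I^2\int_{5I}\abs{D^2f}^2,\qquad
\alpha_I(f)^2\abs I\le C\int_{5I}\Bigl(\frac{\abs f^2}{r_I^2}+\frac{\abs f\abs{Df}}{r_I}\Bigr).
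\]
The first bound is the Poincar\'e inequality. For the second one, write the averages of $Df$ as boundary integrals and apply the trace inequality to $\abs f^2$. It follows that
\[
\sum_{r_I=2^{-j}}\alpha_I(f_i)^2\abs I\le C2^{-\abs{i-j}}\norm{Df_i}_{L^2}^2,
\]
and \eqref{eqLocal} follows from the inequalities of Minkowski and Young.

For $t>0$, apply \eqref{eqLocal} to the maximal cubes $S$ with $\mu_S>t$. This gives
\[
\sum_{\mu_I>t}\alpha_I^2\abs I\le C\int_{\{G>t\}}G^2.
\]
We multiply by $t^{k-3}$, integrate in $t$, and use \eqref{eqMaximal}.
\end{proof}

We next define nested families $\cF_\sigma$ of stopping cubes, indexed by the \emph{levels} $\sigma\in\{1,2,4,\dots\}$. Let $\cF_{1/2}$ consist of all vertices of $\cK$. Each $\cF_\sigma$ contains $Q^m$, and $S_\sigma(I)$ denotes the smallest cube of $\cF_\sigma$ containing $I$. Proceeding from large cubes to small ones, we declare for $I\ne Q^m$ that
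\[
I\in\cF_\sigma\quad\Longleftrightarrow\quad I\in\cF_{\sigma/2}\ \text{ and }\ \abs{A_I-A_{S_\sigma(I^+)}}>\sigma.
\]
Then $S_\sigma(I)=S_\sigma(S_{\sigma/2}(I))$ and $\abs{A_{S_{\sigma/2}(I)}-A_{S_\sigma(I)}}\le\sigma$. Therefore
\begin{equation}\label{eqStop}
\abs{A_I-A_{S_\sigma(I)}}\le2\sigma.
\end{equation}

For $t>0$ and an $n\times m$ matrix $A$ with singular values $s_1,\dots,s_m$, set
\[
d_t(A)=\sum_{s_i>t}\frac t{s_i},\qquad\phi_t(A)=\abs A^{k-2}d_t(A).
\]
Singular values are $1$-Lipschitz functions of the matrix. Hence
\begin{equation}\label{eqWeight}
\phi_{2t}(A)\le C\phi_t(A')\ \text{ if }\abs{A-A'}\le t,\qquad\text{and}\qquad\sum_{t\in2^\Z}\phi_t(A)\le2m\abs A^{k-2}.
\end{equation}

\begin{lemma}\label{lemPacking}
We have
\[
\sum_\sigma\sum_{S\in\cF_\sigma\setminus\{Q^m\}}\sigma^2\phi_{8\sigma}(A_S)\abs S\le C\int_{Q^m}\abs{Dw}^k.
\]
\end{lemma}

\begin{proof}
The terms with $\sigma<\alpha_S$ add up to at most $C\sum_S\abs{A_S}^{k-2}\alpha_S^2\abs S$.

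For the other terms, fix $\sigma$ and $S_0\in\cF_\sigma$, and consider the cubes $S\in\cF_\sigma$ with $S_\sigma(S^+)=S_0$. They are disjoint and satisfy $\abs{A_S-A_{S_0}}>\sigma$. On each of them, $A_S-A_{S_0}$ equals the sum of the dyadic martingale differences of $Dv$ associated with the cubes $I$ such that $S_\sigma(I)=S_0$. By orthogonality,
\[
\sum_S\sigma^2\abs S\le\sum_{S_\sigma(I)=S_0}\alpha_I^2\abs I.
\]
If $\alpha_S\le\sigma$, then $\abs{A_S-A_{S_0}}\le3\sigma$ by \eqref{eqStop}. By \eqref{eqStop} and \eqref{eqWeight}, we then have
\[
\phi_{8\sigma}(A_S)\le C\phi_{4\sigma}(A_{S_0})\le C\phi_{2\sigma}(A_I)
\]
for every $I$ in the last sum. Thus the terms with $\alpha_S\le\sigma$ add up to at most
\[
C\sum_I\alpha_I^2\abs I\sum_\sigma\phi_{2\sigma}(A_I)\le C\sum_I\abs{A_I}^{k-2}\alpha_I^2\abs I.
\]
We conclude with Lemma~\ref{lemSquare}.
\end{proof}

A \emph{frame} is an orthonormal family $\xi=(\xi_1,\dots,\xi_k)$ in $\R^n$. With $\star$ the Hodge operator, we associate to it the constant $F_\R$-valued $k$-form
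\[
\theta_\xi=(\xi_1\wedge\dots\wedge\xi_k)\otimes\star(\xi_1\wedge\dots\wedge\xi_k).
\]
The frame $(e_1,\dots,e_k)$ gives $\theta$. The assumption $m\le n-k$ enters only through the next lemma.

\begin{lemma}\label{lemFrame}
Let $A$ be an $n\times m$ matrix, let $t>0$, and let $\xi$ be a frame with $\abs{A^T\xi_j}\le3t$ for all $j$. There exist a frame $\xi'$ with $\abs{A^T\xi_j'}\le t$ for all $j$, and an $F_\R$-valued $(k-1)$-form $\lambda$ on $\R^n$, such that $\dif\lambda=\theta_\xi-\theta_{\xi'}$. Moreover, $\lambda(y)$ is a sum of $k$ terms $\zeta\otimes a(\cdot-y)$, where $\zeta$ is an exterior product of $k-1$ vectors taken from $\xi$ and $\xi'$, and $a\in F_\R$ is linear with $\abs a\le Cd_t(A)$.
\end{lemma}

\begin{proof}
Write $d=d_t(A)$. Let $P\subset\R^n$ be spanned by the left singular vectors of $A$ with singular value larger than $t$. The projection of each $\xi_j$ on $P$ has length at most $3d$.

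We replace the vectors one at a time. At step $j$, let $P'$ be the span and $\zeta$ the exterior product of $\xi_1',\dots,\xi_{j-1}',\xi_{j+1},\dots,\xi_k$. Since
\[
\dim(P+P')\le m+k-1<n,
\]
we may choose a unit vector $\xi_j'$ orthogonal to $P+P'$. We take it as close as possible to $\xi_j$. Then $\abs{A^T\xi_j'}\le t$.

We also have $\abs{\xi_j'-\xi_j}\le Cd$. This is clear unless $d$ is small. In that case $P$ and $P'$ are almost orthogonal, so every unit vector of $P+P'$ is the sum of a vector of $P'$ and a vector of $P$ of length at most $2$. As $\xi_j\perp P'$, the projection of $\xi_j$ on $P+P'$ has length at most $6d$, which gives the estimate.

Now let
\[
a(x)=(\xi_j'\cdot x)\star(\xi_j'\wedge\zeta)-(\xi_j\cdot x)\star(\xi_j\wedge\zeta).
\]
The form $e\wedge\star(e\wedge\zeta)$ is the same for all unit vectors $e\perp P'$, so $a$ is closed. Moreover $\abs a\le Cd$, and the differential of $y\mapsto\zeta\otimes a(\cdot-y)$ is
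\[
(\xi_j\wedge\zeta)\otimes\star(\xi_j\wedge\zeta)-(\xi_j'\wedge\zeta)\otimes\star(\xi_j'\wedge\zeta).
\]
The sum of these expressions over $j$ is $\theta_\xi-\theta_{\xi'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAnalysis}]
Let $\epsilon_I=\max_{I'}K^{-d(I,I')}\alpha_{I'}$, where $d(I,I')$ is the graph distance in $\cK$. The vertices have bounded degree, and $\mu_I$ and $\abs I$ change by a bounded factor along an edge. Hence, if the constant $K\ge2$ is large enough, we have $\epsilon_I\le C\mu_I$ and, by Lemma~\ref{lemSquare},
\begin{equation}\label{eqEpsilon}
\sum_I\mu_I^{k-2}\epsilon_I^2\abs I\le C\int_{Q^m}\abs{Dw}^k.
\end{equation}
Set $t_I=\epsilon_I+1/r_I$. For $I'\sim I$ we have $t_{I'}\le Kt_I$, $\abs{A_{I'}-A_I}\le t_I$ and
\begin{equation}\label{eqLabels}
\abs{\ell_{I'}-\ell_I-A_I(x_{I'}-x_I)}\le Cr_It_I.
\end{equation}
Let $R_I$ be the least power of two such that $R_I\ge r_I(\abs{A_I}+t_I)$. Then $(i)$ holds. In particular, the norms $\abs\cdot_I$ and $\abs\cdot_{I'}$ of adjacent cubes are comparable.

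\medskip
\emph{Construction of $\lambda$.}
To each level $\sigma$ and each $S\in\cF_\sigma$ we attach a form $\lambda_{\sigma,S}$ and a frame whose vectors satisfy $\abs{A_S^T\xi_j}\le16\sigma$. If $\sigma\ge\max_I\abs{A_I}$, we take the zero form and the frame $(e_1,\dots,e_k)$. For smaller $\sigma$ we use descending induction. We apply Lemma~\ref{lemFrame} with $A=A_S$ and $t=16\sigma$ to the frame attached to $S_{2\sigma}(S)$ at level $2\sigma$. This is allowed because $\abs{A_S-A_{S_{2\sigma}(S)}}\le2\sigma$.

Let $\sigma\ge t_I$ and $S=S_\sigma(I)$. By \eqref{eqStop} and \eqref{eqLabels}, every vector $e$ of the two frames involved in $\lambda_{\sigma,S}$ satisfies
\begin{equation}\label{eqNormal}
\abs{e\cdot(\ell_{I'}-\ell_I)}\le Cr_I\sigma\quad\text{for }I'\sim I.
\end{equation}
Thus, for every $(k-1)$-simplex $\tau$ whose vertices are adjacent to $I$,
\begin{equation}\label{eqTerm}
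\Bigl\lvert\int_{\ell_\tau}\lambda_{\sigma,S}\Bigr\rvert_I\le CR_I\,d_{16\sigma}(A_S)\,(r_I\sigma)^{k-1}.
\end{equation}

Choose a vertex $I(\tau)$ in each $\tau$ and define
\[
\lambda_I=\sum_{\sigma\ge t_I}\lambda_{\sigma,S_\sigma(I)},\qquad\lambda(\tau)=k!\int_{\ell_\tau}\lambda_{I(\tau)}.
\]
The right-hand side of \eqref{eqTerm} vanishes unless $16\sigma<\abs{A_S}$, in which case $\sigma<\abs{A_I}$. Summing over these levels gives $(ii)$.

\medskip
\emph{Estimate on one simplex.}
We have $\theta-\dif\lambda_I=\theta_\xi$, where $\xi$ is the frame attached to $S_\sigma(I)$ at the least level $\sigma\ge t_I$. This level is at most $2t_I$. If $\Delta\ni I$, then by Stokes' theorem
\[
\frac1{k!}\bigl(\Theta(\ell_\Delta)-\lambda(\partial\Delta)\bigr)=\int_{\ell_\Delta}\theta_\xi+\sum_{\tau\subset\partial\Delta}\pm\int_{\ell_\tau}(\lambda_I-\lambda_{I(\tau)}).
\]
By \eqref{eqNormal}, the first term is bounded by $C(r_It_I)^k\le CR_I(r_It_I)^{k-1}$.

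In a difference $\lambda_I-\lambda_{I'}$, the levels lying between $t_I$ and $t_{I'}$ contribute at most $CR_I(r_It_I)^{k-1}$, by \eqref{eqTerm}. A higher level $\sigma$ cancels unless $S_\sigma(I)\ne S_\sigma(I')$. Let $\mathcal B(I)$ be the set of levels $\sigma\ge t_I$ such that $S_\sigma(I)\ne S_\sigma(I')$ for some $I'\sim I$. We have shown that
\[
\abs{\Theta(\ell_\Delta)-\lambda(\partial\Delta)}_I\le C\sum_{I'\in\Delta}(X_{I'}+X'_{I'}),
\]
where
\[
X_I=R_I(r_It_I)^{k-1},\qquad X_I'=R_I\sum_{\sigma\in\mathcal B(I)}d_{16\sigma}(A_{S_\sigma(I)})(r_I\sigma)^{k-1}.
\]

\medskip
\emph{Summation.}
Since $r_I\mu_I$ is comparable on adjacent cubes and $\kappa$ is arbitrary, it suffices to sum $r_I^{m-k}(R_I^2+X_I+X_I')$ over the cubes with $r_I\mu_I\ge\kappa$. For those cubes $R_I\le C_\kappa r_I\mu_I$. As $k\ge3$,
\[
r_I^{m-k}(R_I^2+X_I)\le C_\kappa\bigl(\mu_I^{k-2}\epsilon_I^2+\mu_I^2r_I^{2-k}\bigr)\abs I.
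\]
The first term is summed by \eqref{eqEpsilon}. For the second one we use \eqref{eqMaximal} and
\[
\sum_{r_I\mu_I\ge\kappa}\mu_I^2r_I^{2-k}\abs I\le\int_{Q^m}G^2\sum_{r\in2^\Z,\ r\ge\kappa/G}r^{2-k}\le C_\kappa\int_{Q^m}G^k.
\]

Consider finally a nonzero term of $X_I'$, with level $\sigma$ and $S=S_\sigma(I)$. Then $t_I\le\sigma<\abs{A_S}$, so $R_I\le Cr_I\abs{A_S}$. The contribution of this term to $r_I^{m-k}X_I'$ is therefore at most $C\sigma^2\phi_{16\sigma}(A_S)\abs I$.

Take $I'\sim I$ with $S_\sigma(I')\ne S$. By minimality, one of the cubes $S$ and $S_\sigma(I')$ contains exactly one of $I$ and $I'$. Call it $S'$, and note that $S'\ne Q^m$. By \eqref{eqStop} we have $\abs{A_S-A_{S'}}\le5\sigma$, so $\phi_{16\sigma}(A_S)\le C\phi_{8\sigma}(A_{S'})$.

Among $I$ and $I'$, the cube contained in $S'$ touches $\partial S'$. The dyadic subcubes of $S'$ which touch $\partial S'$ have total volume at most $C\abs{S'}$. Hence
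\[
\sum_Ir_I^{m-k}X_I'\le C\sum_\sigma\sum_{S'\in\cF_\sigma\setminus\{Q^m\}}\sigma^2\phi_{8\sigma}(A_{S'})\abs{S'},
\]
and Lemma~\ref{lemPacking} completes the proof of $(iii)$.
\end{proof}

\section{Weak density in low dimension}

For $m\le k$, Theorem~\ref{thmMain}~$(i)$ follows from Theorem~\ref{thmStrong}. In the remaining dimensions we obtain it with an estimate.

\begin{theorem}\label{thmPrecise}
Let $N$ be given by Proposition~\ref{propGeometry}, let $k<m\le n-k$, and let $s\ge1$ and $p>1$ satisfy $sp=k$. Every $u\in W^{s,p}(Q^m;N)$ is the limit in measure of maps $u_i\in C^\infty(\oQ;N)$ such that
\[
\limsup_{i\to\infty}\norm{u_i}_{W^{s,p}}\le\norm u_{W^{s,p}}+C\norm{Du}_{L^k}^s.
\]
\end{theorem}

We use the following Gagliardo--Nirenberg inequalities on $Q^m$ \cite{BM18}. They hold whenever $s,p\ge1$ and $sp=k\ge2$:
\begin{align}
\norm f_{W^{1,k}}&\le C\norm f_{L^\infty}^{1-1/s}\norm f_{W^{s,p}}^{1/s},\label{eqGN1}\\
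\norm f_{W^{s,p}}&\le C\norm f_{L^\infty}^{1-1/p}\norm f_{W^{k,1}}^{1/p},\label{eqGN2}\\
\norm f_{W^{s,p}}&\le C\norm f_{W^{1,k}}^{\frac{k-s}{k-1}}\norm f_{W^{k,1}}^{\frac{s-1}{k-1}}.\label{eqGN3}
\end{align}

Given $\eta\in\{1,\frac12,\frac14,\dots\}$, let $L$ be the set of points of $\R^m$ with at least $k+1$ coordinates in $\eta\Z$. We call a map $u$ \emph{admissible} if, for some $\eta$, it is smooth on $\oQ\setminus L$ and $\dist(\cdot,L)^j\abs{D^ju}$ is bounded for $1\le j\le k$. Since $\dist(\cdot,L)^{-k}$ is integrable, such maps belong to $W^{k,1}\cap W^{1,k}$.

Admissible maps are strongly dense in $W^{s,p}(Q^m;N)$. Indeed, the proof in \cite{D1} gives this density with $L$ replaced by the $(m-k-1)$-skeleton of some cubical grid parallel to the axes; this is the rigid class in \cite[Section~1]{D2}. One moves the hyperplanes of that grid to dyadic positions by a product of diffeomorphisms of $[0,1]$ which are smoothly close to the identity.

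A \emph{face} will be an open $(m-k)$-dimensional face $Y$ of a dyadic cube of side $\eta$, not contained in $\partial Q^m$, with a fixed coorientation. For $a\in(0,\eta)^m$, let $\cG^a$ be the $k$-skeleton of the cubical grid with vertices $(a+\eta\Z^m)\cap Q^m$. Each of its $k$-cells crosses exactly one face, and each face is crossed by exactly one cell. The inclusion $\cG^a\subset\oQ\setminus L$ is a homotopy equivalence, so $\oQ\setminus L$ has the homotopy type of a wedge of $k$-spheres.

In particular, an admissible map $u$ into $N$ lifts to an admissible map $w$ into $\tN$, and $\abs{Dw}\le C\abs{Du}$. A \emph{connection} of $w$ is a family $b=(b_Y)$ in $H_k(\tN)$ such that
\[
w_*Z=\sum_Y(Z\cdot Y)\,b_Y
\]
for every $k$-cycle $Z$ in $Q^m\setminus L$, where $Z\cdot Y$ is the intersection number. Its \emph{mass} is $\mathbf M(b)=\eta^{m-k}\sum_Y\norm{b_Y}$.

\begin{proposition}\label{propConnection}
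If $k<m\le n-k$, then every admissible map $w$ into $\tN$ has a connection with $\mathbf M(b)\le C\int_{Q^m}\abs{Dw}^k$.
\end{proposition}

\begin{proof}
We work in the complex $\cK$, with $J$ to be chosen large at the end.

\medskip
\emph{Step 1: a cocycle on $\cK$.}
By periodicity, there is $\kappa_0>0$ such that every ball of radius $\kappa_0$ in $\tN$, for the ambient distance, lies in the open star of some vertex. Given a small constant $\kappa>0$, call $I$ \emph{good} if $r_I\mu_I<\kappa$, and \emph{bad} otherwise.

If $I$ is good, then by the Poincar\'e inequality the average $w_I$ lies within $C\kappa$ of $\tN$. Take a nearest point of $\tN$, and a vertex $z_I$ whose open star contains the $\kappa_0$-ball around that point. For $\kappa$ small enough, the vertices $z_I$ of pairwise adjacent good cubes span a simplex, since their open stars meet.

Set $\ell_I=\ell(z_I)$ if $I$ is good, and let $\ell_I\in\Z^n$ be a point nearest to $v_I$ if $I$ is bad. Then $\abs{\ell_I-v_I}\le C$, and Proposition~\ref{propAnalysis} provides $R_I$ and $\lambda$.

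Call a simplex good if all its vertices are good. For every other simplex, fix an orientation and a bad vertex $I$. We define an $F$-valued $(k-1)$-cochain $\lambda'$. On good simplices it is zero. Otherwise we write $\lambda(\tau)=a(\cdot-\ell_I)+f$ with $a$ linear and $f$ constant, and we round $a$ and $f$ to nearest points of $F_1$ and $F_0$. In the latter case,
\begin{equation}\label{eqRound}
\abs{\lambda'(\tau)-\lambda(\tau)}_I\le CR_I.
\end{equation}
Next we define a $\Gamma$-valued $k$-cochain by
\[
\beta(\Delta)=
\begin{cases}
\omega(z_{I_0},\dots,z_{I_k})&\text{if $\Delta=(I_0,\dots,I_k)$ is good,}\\
\Lambda_{\ell_I,R_I}\bigl(\Theta(\ell_\Delta)-\lambda'(\partial\Delta)\bigr)&\text{otherwise.}
\end{cases}
\]
In both cases $E\beta(\Delta)=\Theta(\ell_\Delta)-\lambda'(\partial\Delta)$, so $E\beta$ is a cocycle. Therefore $\beta(\partial\Xi)\in M$ for every $(k+1)$-simplex $\Xi$. Let $r_\Xi$ be the least side of a vertex of $\Xi$. We claim that
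\begin{equation}\label{eqMass}
\sum_\Xi r_\Xi^{m-k}\norm{\beta(\partial\Xi)}\le C\int_{Q^m}\abs{Dw}^k.
\end{equation}

If $\Xi$ is good, then $\beta(\partial\Xi)=0$ because $\omega$ is a cocycle. If all its vertices are bad, then Proposition~\ref{propAlgebra}~$(ii)$ and \eqref{eqRound} give
\[
\norm{\beta(\partial\Xi)}\le C\sum_{I\in\Xi}\Bigl(R_I^2+\sum_{\Delta\ni I}\abs{\Theta(\ell_\Delta)-\lambda(\partial\Delta)}_I\Bigr).
\]
If $\Xi$ has both good and bad vertices, then $R_I\le C$ for every $I\in\Xi$. By Proposition~\ref{propAnalysis}~$(ii)$, Proposition~\ref{propAlgebra}~$(i)$ and the equivariance of $\omega$, the function $\beta(\partial\Xi)$ is then bounded by $C$ and supported in $B_C(\ell_I)$. Thus $\norm{\beta(\partial\Xi)}\le C$. Estimate \eqref{eqMass} now follows from Proposition~\ref{propAnalysis}~$(iii)$.

\medskip
\emph{Step 2: projection to the finest scale.}
Call an ordered simplex $(I_0,\dots,I_k)$ \emph{elementary of size $r$} if its vertices have side $r$ and $I_j=I_{j-1}+re_{i_j}$ with distinct indices $i_1,\dots,i_k$. Its parent $(I_0^+,\dots,I_k^+)$ is either elementary or has two equal consecutive vertices. An elementary simplex of size $2r$ is the parent of exactly $2^{m-k}$ elementary simplices of size $r$.

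On ordered chains of cubes of equal side, the prism operator
\[
P(I_0,\dots,I_l)=\sum_{i=0}^l(-1)^i(I_0^+,\dots,I_i^+,I_i,\dots,I_l)
\]
satisfies $\partial PZ+P\partial Z=Z-Z^+$. For $\Delta$ elementary of size $2^{-J}$, let $\Delta^{(j)}$ be its $j$th iterated parent, and set
\[
b'(\Delta)=\sum_{j=0}^{J-1}\beta(\partial P\Delta^{(j)})\in M.
\]
The simplex $\Delta^{(J)}$ is degenerate. Hence $b'(Z)=\beta(Z)$ for every cycle $Z$ made of such simplices $\Delta$.

If $\Delta^{(j)}$ has two equal consecutive vertices, then so does every simplex of $P\Delta^{(j)}$, and the corresponding term vanishes. Counting the remaining terms and using \eqref{eqMass}, we obtain
\begin{equation}\label{eqFine}
2^{-J(m-k)}\sum_\Delta\norm{b'(\Delta)}\le C\int_{Q^m}\abs{Dw}^k.
\end{equation}

\medskip
\emph{Step 3: choice of a grid.}
Identify the cubes of side $2^{-J}$ with their centers, and let $a$ be one of the $(2^{J-1}\eta)^m$ centers lying in $[\eta/4,3\eta/4]^m$. The standard triangulation of cubes subdivides $\cG^a$ into elementary simplices, and takes cycles to cycles. Moreover $\dist(\cG^a,L)\ge\eta/4$.

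Since $w$ is smooth away from $L$, the following holds for large $J$ and for every such $a$. All cubes of side $2^{-J}$ centered on $\cG^a$ are good, and $I\mapsto z_I$ is a simplicial approximation of $w$ on $\cG^a$. Consequently
\[
w_*Z=\beta(Z)=b'(Z)
\]
for every $k$-cycle $Z$ of $\cG^a$. We therefore obtain a connection by letting $b_Y$ be the value of $b'$ on the cell of $\cG^a$ which crosses $Y$.

An elementary simplex of size $2^{-J}$ lies in at most $(2^J\eta)^k$ of these grids. Hence the average of $\mathbf M(b)$ over $a$ is at most $2^m$ times the left-hand side of \eqref{eqFine}.
\end{proof}

We now pass from a connection to smooth maps. Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Write $t_i=\sin(\pi x_i/\eta)$. For small $\delta>0$, define on $\R^m\setminus L$
\[
\rho^{-2}=\sum_{\substack{S\subset\{1,\dots,m\}\\ \#S=k+1}}\Bigl(\sum_{i\in S}t_i^2\Bigr)^{-1},\qquad
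\Phi_\delta(x)_i=x_i+\delta\,\zeta\Bigl(\frac\rho\delta\Bigr)\frac{t_i\cos(\pi x_i/\eta)}{(t_i^2+\rho^2)^{1/2}}.
\]
The following properties are read from the formulas, with constants depending also on $\eta$.
\begin{enumerate}[$(a)$]
\item The function $\rho$ is comparable to $\dist(\cdot,L)$, and $\abs{D^j\rho}\le C\rho^{1-j}$.
\item The map $\Phi_\delta$ commutes with the translations by $\eta\Z^m$ and is the identity where $\rho\ge2\delta$. Elsewhere $\abs{D^j\Phi_\delta}\le C\delta\rho^{-j}$ for $1\le j\le k$.
\item Each coordinate is fixed or moves towards the midpoint of its interval in $\R\setminus\eta\Z$, without crossing it. The $m-k$ coordinates farthest from $\eta\Z$ satisfy $\abs{t_i}\ge c\rho$, and they end at distance at least $c\delta$ from $\eta\Z$.
\end{enumerate}
In particular $\dist(\Phi_\delta,L)\ge c\delta$, and $\Phi_\delta$ is homotopic to the identity in $\oQ\setminus L$. If $u$ is admissible, then the maps $u\circ\Phi_\delta$ are admissible with bounds independent of $\delta$. By dominated convergence and \eqref{eqGN2}, they converge to $u$ in $W^{s,p}$ as $\delta\to0$.

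\begin{lemma}\label{lemNull}
An admissible map $u:\oQ\setminus L\to N$ which is homotopic to a constant is a strong limit in $W^{s,p}$ of maps in $C^\infty(\oQ;N)$.
\end{lemma}

\begin{proof}
Let $H$ be a smooth homotopy with $H(0,\cdot)=u$ and $H(1,\cdot)$ constant. The map $H(\zeta(\rho/\epsilon),\Phi_\delta)$ is constant near $L$, hence smooth on $\oQ$. It equals $u\circ\Phi_\delta$ where $\rho\ge2\epsilon$. Since $\Phi_\delta$ takes its values in a compact subset of $\oQ\setminus L$, its derivatives of order $j\le k$ are $O(\rho^{-j})$, uniformly in $\epsilon$. By dominated convergence it tends to $u\circ\Phi_\delta$ in $W^{k,1}$ as $\epsilon\to0$. We apply \eqref{eqGN2} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lemDipole}
Let $p>1$. If $w$ is admissible and has a connection $b$, then $u=\Pi\circ w$ is the limit in measure of maps $u_i\in C^\infty(\oQ;N)$ with
\[
\limsup_{i\to\infty}\norm{u_i-u}_{W^{s,p}}\le C\,\mathbf M(b)^{1/p}.
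\]
\end{lemma}

\begin{proof}
Fix $\delta$. Near a face $Y$ with center $x_Y$, write $x=(x',x'')\in Y\times\R^k$, and let
\[
Y_\epsilon=\{x:\abs{x''}<\epsilon\rho(x',0)\}.
\]
For small $\epsilon$ these sets are disjoint. By $(c)$, the set $\Phi_\delta(Y_\epsilon)\cup\{x_Y\}$ lies in a fixed compact convex subset of $\oQ\setminus L$.

For $l\in\N_*$ and $y\in\R^k$, set $\chi_l(y)=\frac1l\sum_{i=1}^l\zeta(2^{i+1}\abs y)$. This function equals $1$ for $\abs y\le2^{-l-1}$ and vanishes for $\abs y\ge\frac12$. It satisfies $\abs{D^j\chi_l}\le Cl^{-1}\abs y^{-j}$ for $1\le j\le k$.

Represent each element of $\Sigma$, once and for all, by a smooth map $\R^k\to\tN$ which is constant outside a ball. Then $-b_Y$ is the sum of the classes of $\norm{b_Y}$ translates $f_i$ of these maps. Let $\gamma_i:[0,1]\to\tN$ be a smooth path from $w(x_Y)$ to the value of $f_i$ at infinity. The map
\[
(x,y)\longmapsto w\bigl((1-\chi_l(y))\Phi_\delta(x)+\chi_l(y)x_Y\bigr)
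\]
equals $w(x_Y)$ for $y$ near $0$. In that region choose $\norm{b_Y}$ disjoint balls, and replace the map on the $i$th ball by a rescaled copy of $\gamma_i\circ\chi_l$. Call the result $V'(x,y)$. Near the center of the $i$th ball, where $V'$ is constant, insert a rescaled copy of $f_i$. Call the result $V(x,y)$.

Let $h'=\Pi\circ V'-u(\Phi_\delta(x))$ and $h=\Pi\circ V-\Pi\circ V'$. The following integrals over $\R^k$ are invariant under scaling, so
\begin{equation}\label{eqProfiles}
\int\sup_x\abs{D_yh'}^k\le C'l^{1-k},\qquad\int\sup_x\abs{D_y^kh'}\le C',\qquad\int\abs{D^k_yh}\le C\norm{b_Y}.
\end{equation}
Here $C'$ depends on $w$, $b$ and $\delta$, but not on $l$.

Define $w'_\epsilon$ and $w_\epsilon$ on each $Y_\epsilon$ by substituting $y=x''/(\epsilon\rho(x',0))$ in $V'$ and $V$. Elsewhere let both maps equal $w\circ\Phi_\delta$. They are admissible, and $w'_\epsilon$ is homotopic to $w$. Hence, for every $k$-cycle $Z$,
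\[
(w_\epsilon)_*Z=w_*Z-\sum_Y(Z\cdot Y)b_Y=0.
\]
By the Hurewicz theorem, $w_\epsilon$ is homotopic to a constant. So Lemma~\ref{lemNull} applies to $\Pi\circ w_\epsilon$.

Let $f$ be $h$ or $h'$, and let $f_\epsilon$ be the function obtained from it by the same substitution. Each derivative of $f$ in $x$ costs a factor $O(1/\rho)$. By the chain rule,
\[
\abs{D^jf_\epsilon}\le(\epsilon\rho(x',0))^{-j}\bigl(\abs{D_y^jf}+O(\epsilon)\bigr),
\]
and therefore
\[
\limsup_{\epsilon\to0}\int_{Y_\epsilon}\abs{D^jf_\epsilon}^{k/j}\le\eta^{m-k}\int_{\R^k}\sup_x\abs{D^j_yf}^{k/j}\qquad(1\le j\le k).
\]
Since $\abs{Y_\epsilon}\to0$, the derivatives of order less than $k$ tend to zero in $L^1$. From \eqref{eqProfiles} and \eqref{eqGN2} we deduce that
\[
\limsup_{\epsilon\to0}\norm{\Pi\circ w_\epsilon-\Pi\circ w_\epsilon'}_{W^{s,p}}\le C\,\mathbf M(b)^{1/p}.
\]
Since $s<k$, it follows from \eqref{eqProfiles} and \eqref{eqGN3} that
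\[
\lim_{l\to\infty}\limsup_{\epsilon\to0}\norm{\Pi\circ w'_\epsilon-u\circ\Phi_\delta}_{W^{s,p}}=0.
\]
It remains to choose $\delta$ small, then $l$ large, and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPrecise}]
For an admissible map, combine Proposition~\ref{propConnection} with Lemma~\ref{lemDipole}, noting that $k/p=s$. A general map is a limit of admissible ones in $W^{s,p}$, hence also in $W^{1,k}$ by \eqref{eqGN1}. Convergence in measure is metrizable, so a diagonal argument gives the conclusion.
\end{proof}

\section{Failure of weak density in high dimension}

Take $\eta=1$ and the corresponding set $L$ in $\R^n$. The complement of $L$ retracts equivariantly onto a $k$-dimensional complex. Since $\tN$ is $k-1$ connected, there is a smooth equivariant map from $\R^n\setminus L$ to $\tN$. Composing it with some $\Phi_\delta$, we obtain a smooth equivariant map
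\[
U:\R^n\setminus L\to\tN
\]
such that $\abs{D^jU}\le C\dist(\cdot,L)^{-j}$ for $1\le j\le k$. The function $\varphi(U(x))-x$ is periodic and bounded. This construction and the next lemma apply to any $N$ satisfying \eqref{eqTop} with $2\le k<n$, with any smooth equivariant map $\varphi:\tN\to\R^n$.

\begin{lemma}\label{lemUniform}
Let $m\ge n$, $s\ge1$ and $sp=k$. Assume that smooth maps are weakly dense in $W^{s,p}(Q^m;N)$. Then there exist $a\in Q^n$ and $C_0>0$ with the following property. For arbitrarily large $R$, the map $x\mapsto U(Rx+a)$ is the weak limit in $W^{1,k}(B_2^n)$ of smooth maps $w_j:B^n_2\to\tN$ with $\int_{B_2^n}\abs{Dw_j}^k\le C_0R^k$.
\end{lemma}

\begin{proof}
Let $\Omega=(-3,3)^m$. Choose $\Psi\in C_c^\infty(\Omega;\R^n)$ such that $\Psi(x',x'')=x'$ on $B_2^n\times(0,1)^{m-n}$. For $R\in\N_*$, set $u_R=\Pi\circ U(R\Psi+a)$.

Approximate the periodic map $\Pi\circ U$ in $W^{k,1}$ by smooth $\R^\nu$-valued maps and use Fubini's theorem. This shows that $u_R\in W^{k,1}(\Omega;N)$ for almost every $a$, and that
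\[
\int_{Q^n}\norm{u_R-\Pi(U(a))}_{W^{k,1}(\Omega)}\,\dif a\le CR^k.
\]
By Fatou's lemma, we can fix $a$ and an infinite set of integers $R$ along which $R^{-k}\norm{u_R-\Pi(U(a))}_{W^{k,1}}$ is bounded. We only consider these $R$.

Let $\cE(u_R)$ be the infimum of $\liminf_j\int_\Omega\abs{Df_j}^k$ over all sequences of smooth maps $f_j:\Omega\to N$ converging to $u_R$ in measure. Suppose that $R^{-k}\cE(u_R)\to\infty$. Choose $R_i$ with $\cE(u_{R_i})\ge2^iR_i^k$, and define $r_i$ by $r_i^{m-k}=2^{-i}R_i^{-k}$.

If the $R_i$ are large enough, then $Q^m$ contains disjoint translates of the cubes $r_i\Omega$. Let $u$ be the rescaled copy of $u_{R_i}$ on the $i$th cube, and let $u=\Pi(U(a))$ elsewhere. Since $\sum_ir_i^{m-k}R_i^k<\infty$, we have $u\in W^{k,1}$, hence $u\in W^{s,p}$ by \eqref{eqGN2}. On the other hand, $\sum_ir_i^{m-k}\cE(u_{R_i})=\infty$. So no sequence of smooth maps converging to $u$ in measure is bounded in $W^{1,k}$. By \eqref{eqGN1}, this contradicts weak density.

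Thus $R^{-k}\cE(u_R)$ is bounded along a subsequence. For such an $R$, take an almost optimal sequence $(f_j)$ converging almost everywhere. By Fatou's lemma, there is a slice $B_2^n\times\{x''\}$ on which a subsequence converges almost everywhere and has energy $O(R^k)$.

Lift these restrictions to $\tN$ so that their averages are bounded. A subsequence converges weakly in $W^{1,k}$ to a lift of $\Pi\circ U(R\,\cdot+a)$. This lift differs from $U(R\,\cdot+a)$ by a Sobolev function with values in $\Z^n$, hence by a constant, which we subtract.
\end{proof}

We return to the manifold of Proposition~\ref{propGeometry}. Fix $\chi\in C_c^\infty(B_1^n)$ with $\int\chi=1$. We consider functions $h\in C_c^\infty(B_1^n)$ such that
\begin{equation}\label{eqLog}
\abs x\abs{h(x)}+\abs x\abs{Dh(x)}+\abs x^2\abs{D^2h(x)}\le1.
\end{equation}
The value $h(0)$ can be arbitrarily large: take $-c\log(\abs x^2+\epsilon^2)$ times a fixed cutoff. For $v\in W^{1,k}(B_2^n;\R^n)$, set
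\[
\mathcal I_h(v)=\int_{B_2^n}\chi(v)\,h(x-v)\,\dif x_1\wedge\dif v_2\wedge\dots\wedge\dif v_k\wedge f_*.
\]
Only minors of order $k-1$ of $Dv$ occur here, and the coefficient is bounded and continuous. Hence $\mathcal I_h$ is sequentially weakly continuous on $W^{1,k}$.

\begin{lemma}\label{lemCalibration}
Let $h$ satisfy \eqref{eqLog} and let $R$ be large enough in terms of $h$. For every smooth map $w:B_2^n\to\tN$,
\[
\Bigl\lvert\mathcal I_h\Bigl(\frac{\varphi\circ w}R\Bigr)\Bigr\rvert\le C\Bigl(1+\frac1{R^k}\int_{B_2^n}\abs{Dw}^k\Bigr),
\]
where $C$ is independent of $h$, $R$ and $w$.
\end{lemma}

\begin{proof}
For $g\in\Z^n$, consider the Whitney form
\[
\omega_g=\sum_{(z_0,\dots,z_k)}\omega(z_0,\dots,z_k)(g)\;\psi_{z_0}\,\dif\psi_{z_1}\wedge\dots\wedge\dif\psi_{z_k},
\]
where the sum is over the ordered simplices of $\tN$. Write $\omega_g=\sum_j\omega_g^j\otimes a_j$ in a basis $(a_j)$ of $F_1$. The scalar $k$-forms $\omega_g^j$ are closed because $\omega$ is a cocycle. By equivariance, they are uniformly bounded and supported in $\{\abs{\varphi-g}\le C\}$.

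Proposition~\ref{propGeometry}~$(i)$ and the definition of $\varphi$ give $\sum_{g,j}\omega_g^j\otimes a_j(\cdot-g)=k!\,\varphi^*\vartheta\otimes f_*$. Separating the linear and constant parts, we get
\begin{equation}\label{eqMoments}
\sum_g\omega_g^j=0,\qquad-\sum_{g,j}\omega_g^j\otimes a_j(g)=k!\,\varphi^*\vartheta\otimes f_*.
\end{equation}

Since $a_j$ is closed, $a_j=\dif q_j$ for some form $q_j$ with homogeneous quadratic coefficients. For $y\in\R^n$, the form
\[
\nu^j_y(x)=\chi(y)\,\bigl(\dif(hq_j)\bigr)(x-y)
\]
is the differential in $x$ of a form with compact support in $B_2^n$. By Stokes' theorem,
\begin{equation}\label{eqStokes}
\sum_{g,j}\int_{B_2^n}w^*\omega_g^j\wedge R\,\nu^j_{g/R}=0.
\end{equation}
By \eqref{eqLog},
\[
\partial_{y_i}\nu_y^j(x)=-\chi(y)h(x-y)\,a_j(e_i)+O(1),
\]
with a bound independent of $h$.

Let $v=\varphi\circ w/R$. At a point $x$, only the indices $g$ with $\abs{g-Rv(x)}\le C$ contribute to \eqref{eqStokes}. For these, Taylor's formula at $y=v(x)$ gives
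\[
R\,\nu^j_{g/R}(x)=R\,\nu^j_{v}(x)-\chi(v)h(x-v)\,a_j(g-Rv)+O(1+C_h/R).
\]
Take $R\ge C_h$, insert this in \eqref{eqStokes}, and use \eqref{eqMoments}. We obtain
\begin{equation}\label{eqJacobian}
\Bigl\lvert\int_{B_2^n}\chi(v)h(x-v)\,\dif v_1\wedge\dots\wedge\dif v_k\wedge f_*\Bigr\rvert\le\frac C{R^k}\int_{B_2^n}\abs{Dw}^k.
\end{equation}

Finally, the function $H=\chi(v)h(x-v)(v_1-x_1)$ has compact support in $B_2^n$. By \eqref{eqLog},
\[
\dif H=\chi(v)h(x-v)(\dif v_1-\dif x_1)+O(1+\abs{Dv}).
\]
Since $\int\dif H\wedge\dif v_2\wedge\dots\wedge\dif v_k\wedge f_*=0$, the integral in \eqref{eqJacobian} differs from $\mathcal I_h(v)$ by at most $C\int_{B_2^n}(1+\abs{Dv}^k)$. As $\abs{Dv}\le\abs{Dw}/R$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Only $(ii)$ remains to be proved. Suppose that weak density holds for some $m\ge n$. Let $a$ and $C_0$ be given by Lemma~\ref{lemUniform}, and set $v_R(x)=\varphi(U(Rx+a))/R$.

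Fix $h$ satisfying \eqref{eqLog}. By Lemma~\ref{lemCalibration} and the weak continuity of $\mathcal I_h$, we have $\abs{\mathcal I_h(v_R)}\le C(1+C_0)$ for arbitrarily large $R$. By periodicity, $v_R$ converges weakly to the identity in $W^{1,k}(B_2^n)$ as $R\to\infty$. Therefore
\[
\abs{h(0)}=\abs{\mathcal I_h(\mathrm{id})}\le C(1+C_0).
\]
This is impossible, since $h(0)$ can be arbitrarily large.
\end{proof}

\section{From dimension $n$ to every dimension}

We turn the approximations of the periodic map $U$ into a cochain on the target. We then average over translations, as in the Federer--Fleming argument used in \cite{H,BPVS13}.

\begin{proof}[Proof of Theorem~\ref{thmStable}]
We may assume that $m>k$. Embed $\tN$ in $\R^{n+\nu}$ as before. For $\gamma\in H_k(\tN)$, let $\norm\gamma$ now be the infimum of $\int_{\R^k}\abs{Df}^k$ over the smooth maps $f:\R^k\to\tN$ which are constant outside a ball and represent $\gamma$.

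This quantity is symmetric and invariant under deck transformations. It is subadditive, because the composition of a path with $\chi_l$ has arbitrarily small energy. For $s=1$ and any $k\ge2$, the proof of Lemma~\ref{lemDipole} applies with this definition of the mass: one inserts a single almost optimal map for each face. Composing with $\Phi_\delta$ makes the lift of an admissible map bounded. It therefore suffices to prove the conclusion of Proposition~\ref{propConnection} for bounded admissible maps $w$.

\medskip
\emph{Step 1: a cochain on $\R^n$.}
Let $\cG$ be the cubical grid of $\R^n$ with vertices $(\Z+\frac12)^n$. By Lemma~\ref{lemUniform} and scaling, for arbitrarily large $R$ the map $U$ is a weak limit on $B_{2R}(a)$ of smooth maps $w_j$ with energy at most $C_0R^n$.

We keep only the cells of $\cG$ lying in $B_R(0)$. By the theorems of Fubini and Fatou, we may translate them by less than $1/4$ and pass to a subsequence so that the following holds. On the skeletons of dimensions $k$ and $k-1$, the maps $w_j$ converge to $U$ almost everywhere and have energy at most $CR^n$. By Morrey's inequality, the convergence is uniform on the $(k-1)$-skeleton.

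Fix a large $j$. On each $k$-cell $\tau$, glue $U$ to $w_j$ along $\partial\tau$ by the linear homotopy projected onto $\tN$. This gives a sphere whose class $b'(\tau)$ satisfies
\[
\norm{b'(\tau)}\le C\Bigl(1+\int_\tau\abs{Dw_j}^k+\int_{\partial\tau}\abs{Dw_j}^k\Bigr).
\]
Thus $\sum_\tau\norm{b'(\tau)}\le CR^n$. For every $k$-cycle $Z$ made of these cells, $b'(Z)=U_*Z-(w_j)_*Z=U_*Z$. The small translation does not change $U_*Z$.

\medskip
\emph{Step 2: a cochain near $\tN$.}
For a large integer $q$, there is a periodic union $\cU$ of closed cubes of the grid $q^{-1}\Z^{n+\nu}$ with two properties. Its interior contains $\tN+[0,1/q]^{n+\nu}$, and the nearest point projection $\varrho:\cU\to\tN$ is well defined.

Choose an equivariant cellular map $\psi:\cU\to\cG$. Since $\tN$ is $k-1$ connected, the maps $\varrho$ and $U\circ\psi$ are equivariantly homotopic on the $(k-1)$-skeleton of $\cU$. Their difference cochain is equivariant, hence bounded for $\norm\cdot$. Add it to $b'\circ\psi_*$. We obtain a cochain $b''$ on the $k$-cells of $\cU$ lying over $B_{R/2}(0)$ such that
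\[
\sum_\tau\norm{b''(\tau)}\le CR^n,\qquad b''(Z)=\varrho_*Z\ \text{ for every cycle $Z$ made of these cells}.
\]

\medskip
\emph{Step 3: averaging.}
Let $w$ be bounded and admissible on $Q^m$, and take $R$ large compared with $\norm w_{L^\infty}$. By Fubini's theorem there is a grid $\cG^{a'}$ with
\[
\eta^{m-k}\int_{\cG^{a'}}\abs{Dw}^k\le C\int_{Q^m}\abs{Dw}^k.
\]
Denote by $Y^*$ its cell which crosses the face $Y$.

For $g\in\Z^n\cap B_{R/4}(0)$ and almost every $\xi\in(0,1/q)^{n+\nu}$, let $i(Y,\tau)$ be the intersection number of $(w+g+\xi)(Y^*)$ with the cell dual to $\tau$. Set
\[
b_Y=T_{-g}\sum_\tau i(Y,\tau)\,b''(\tau).
\]
A $k$-cycle in general position in $\cU$ is homologous to the cellular cycle given by its intersection numbers with the dual cells. Hence $b$ is a connection of $w$.

For fixed $Y$ and $\tau$, the area formula gives
\[
\sum_g\int\abs{i(Y,\tau)}\,\dif\xi\le C\int_{Y^*}\abs{Dw}^k.
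\]
There are at least $cR^n$ choices of $g$. So the average of $\mathbf M(b)$ over $g$ and $\xi$ is at most
\[
\frac C{R^n}\sum_\tau\norm{b''(\tau)}\;\eta^{m-k}\int_{\cG^{a'}}\abs{Dw}^k\le C\int_{Q^m}\abs{Dw}^k.
\]
Some choice of $g$ and $\xi$ therefore gives the required connection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B90} F. Bethuel, \emph{A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 269--286.

\bibitem{B91} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{B20} F. Bethuel, \emph{A counterexample to the weak density of smooth maps between manifolds in Sobolev spaces}, Invent. Math. \textbf{219} (2020), 507--651.

\bibitem{BPVS13} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Density of smooth maps for fractional Sobolev spaces $W^{s,p}$ into $\ell$ simply connected manifolds when $s\ge1$}, Confluentes Math. \textbf{5} (2013), no.~2, 3--22.

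\bibitem{BPVS15} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Strong density for higher order Sobolev spaces into compact manifolds}, J. Eur. Math. Soc. \textbf{17} (2015), 763--817.

\bibitem{BPVS25} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Generic topological screening and approximation of Sobolev maps}, arXiv:2501.18149.

\bibitem{BCL} H. Brezis, J.-M. Coron and E. H. Lieb, \emph{Harmonic maps with defects}, Comm. Math. Phys. \textbf{107} (1986), 649--705.

\bibitem{BL} H. Brezis and Y. Li, \emph{Topology and Sobolev spaces}, J. Funct. Anal. \textbf{183} (2001), 321--369.

\bibitem{BM15} H. Brezis and P. Mironescu, \emph{Density in $W^{s,p}(\Omega;N)$}, J. Funct. Anal. \textbf{269} (2015), 2045--2109.

\bibitem{BM18} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg inequalities and non-inequalities: the full story}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1355--1376.

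\bibitem{CO} G. Canevari and G. Orlandi, \emph{Topological point singularities of manifold-valued maps and approximability by smooth maps}, arXiv:2605.28622.

\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).

\bibitem{D1} A. Detaille, \emph{A complete answer to the strong density problem in Sobolev spaces with values into compact manifolds}, arXiv:2305.12589.

\bibitem{D2} A. Detaille, \emph{An improved dense class in Sobolev spaces to manifolds}, arXiv:2402.17373.

\bibitem{DVS} A. Detaille and J. Van Schaftingen, \emph{Analytical obstructions to the weak approximation of Sobolev mappings into manifolds}, arXiv:2412.12889.

\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{H} P. Haj{\l}asz, \emph{Approximation of Sobolev mappings}, Nonlinear Anal. \textbf{22} (1994), 1579--1591.

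\bibitem{HL2} F. Hang and F. Lin, \emph{Topology of Sobolev mappings. II}, Acta Math. \textbf{191} (2003), 55--107.

\bibitem{HL3} F. Hang and F. Lin, \emph{Topology of Sobolev mappings. III}, Comm. Pure Appl. Math. \textbf{56} (2003), 1383--1415.

\bibitem{HR} R. Hardt and T. Rivi\`ere, \emph{Sequential weak approximation for maps of finite Hessian energy}, arXiv:1305.7315.

\bibitem{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem{MVS} A. Monteil and J. Van Schaftingen, \emph{Uniform boundedness principles for Sobolev maps into manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 417--449.

\bibitem{PR} M. R. Pakzad and T. Rivi\`ere, \emph{Weak density of smooth maps for the Dirichlet energy between manifolds}, Geom. Funct. Anal. \textbf{13} (2003), 223--257.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

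\bibitem{Y} R. Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J. \textbf{167} (2018), 41--108.

\end{thebibliography}

\end{document}
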